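\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Moduli of continuity for the Brascamp--Lieb constant]{Global and joint moduli of continuity for the Brascamp--Lieb constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The best constant in the Brascamp--Lieb inequality on $\R^n$ is known to depend continuously on the linear maps, even where it becomes infinite. We prove a H\"older estimate for its $(-2/n)$th power that holds on the whole unit ball, has an absolute constant, and is of optimal order for every choice of dimensions and exponents. We also determine, up to absolute factors, the modulus of continuity of its logarithm in the maps and the exponents together, and we identify the points of joint continuity.
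\end{abstract}
\maketitle

\section{Introduction}
Let $L_j:\R^n\to\R^{n_j}$ be linear maps and let $p_j\in[0,1]$, for $1\leq j\leq m$. The Brascamp--Lieb inequality with datum $(\bL,\p)=((L_j),(p_j))$ is
\begin{equation}\label{BL}
\int_{\R^n}\prod_{j=1}^m (f_j\circ L_j)^{p_j}\leq C\prod_{j=1}^m\Big(\int_{\R^{n_j}}f_j\Big)^{p_j},
\end{equation}
where the $f_j$ are nonnegative and integrable. Its best constant is written $\BL(\bL,\p)$, and the datum is called \emph{feasible} if this is finite. We take $n\geq2$ and $1\leq n_j\leq n$, disregard factors with $p_j=0$, and do not insist that the maps be surjective. We put $\|\bL\|=\max_j\|L_j\|$, using operator norms.

Two basic theorems will be used throughout. By a theorem of Lieb \cite{Lieb}, gaussians suffice to compute the constant, so that
\begin{equation}\label{gauss}
\BL(\bL,\p)^{-2}=\inf\frac{\det\big(\sum_j p_jL_j^*A_jL_j\big)}{\prod_j(\det A_j)^{p_j}},
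\end{equation}
with the $A_j$ ranging over positive definite matrices. By a theorem of Bennett, Carbery, Christ and Tao \cite{BCCT}, the datum is feasible exactly when
\begin{equation}\label{scaling}
\sum_{j=1}^m p_jn_j=n
\end{equation}
and the \emph{deficiency}
\begin{equation}\label{def}
\df(\bL,\p)=\max_{V}\Big(\dim V-\sum_{j=1}^m p_j\dim L_jV\Big)
\end{equation}
is zero, the maximum being over all subspaces $V$ of $\R^n$. All exponents in this paper are assumed to satisfy \eqref{scaling}.

Perturbed forms of \eqref{BL} call for an understanding of how the constant varies with the datum. Valdimarsson \cite{V} proved differentiability in $\bL$ at simple data. Bennett, Bez, Flock and Lee \cite{BBFL} showed that the feasible $\bL$ form an open set, on which the constant is locally bounded. Bennett, Bez, Cowling and Flock \cite{BBCF} then proved that $\BL(\cdot,\p)$ is continuous as a function with values in $(0,\infty]$; a quantitative version for rational data is due to Garg, Gurvits, Oliveira and Wigderson \cite{GGOW}. Continuity was strengthened to local H\"older continuity by Bennett, Bez, Buschenhenke, Cowling and Flock \cite{BBBCF}, and their result was extended to capacities of quiver data by Bez, Gauvan and Tsuji \cite{BGT}. The order obtained in these two papers comes from a pigeonholing argument and is not claimed to be optimal. More recently, B\'enard and He \cite{BH} have given effective upper and lower bounds for the constant, and Chindris and Derksen \cite{CD} have shown that it is semi-algebraic when $\p$ is rational.

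Our main result is a sharp form of the continuity theorem of \cite{BBCF}. Like that theorem, it covers the passage from feasible to infeasible data. It involves the least amount by which the finiteness condition can fail,
\[
\kappa=\min\{\df(\bL,\p):\BL(\bL,\p)=\infty\}.
\]
This number depends only on $\p$ and the dimensions, and it is positive because \eqref{def} takes finitely many values.

\begin{theorem}\label{global}
Suppose that $\BL(\cdot,\p)$ is not identically infinite.
\begin{enumerate}
\item[(a)] Whenever $\|\bL\|,\|\bL'\|\leq1$,
\begin{equation}\label{main}
\big|\BL(\bL,\p)^{-2/n}-\BL(\bL',\p)^{-2/n}\big|\leq144\,\|\bL-\bL'\|^{2\kappa/n}.
\end{equation}
More generally, for each $s>0$,
\[
\big|\BL(\bL,\p)^{-s}-\BL(\bL',\p)^{-s}\big|\leq4^{ns}\max\{1,\tfrac92ns\}\,\|\bL-\bL'\|^{\min\{s\kappa,\,2/n\}}.
\]
\item[(b)] There is a polynomial curve $\bM(\eps)$ such that $\eps^{\kappa}\BL(\bM(\eps),\p)$ has a positive finite limit as $\eps\to0^+$. Hence $\BL(\cdot,\p)^{-s}$ is not H\"older continuous of any order greater than $s\kappa$ on the unit ball. In particular, the order in \eqref{main} is optimal for every choice of $n$, $(n_j)$ and $\p$.
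\end{enumerate}
\end{theorem}

We shall see that $\kappa\leq p_j$ whenever $p_j>0$. So if every $p_j$ equals $1/q$ for an integer $q$, then $\kappa=1/q$. This includes the Loomis--Whitney exponents and the non-differentiable example of \cite{BBCF}. For larger values of $s$, Proposition \ref{transfer} shows that the infeasible data impose no restriction on the order other than the one in (b).

Our second result lets $\p$ vary too. Write
\[
d(\bL,\p)=\inf\{\|\bL-\bM\|:\BL(\bM,\p)=\infty\},\qquad
|\p-\p'|=\frac12\sum_{j=1}^m n_j|p_j-p_j'|.
\]
The distance to infeasibility $d(\bL,\p)$ is positive precisely for feasible data, and is at most $\|\bL\|$.

\begin{theorem}\label{joint}
Let $\|\bL\|,\|\bL'\|\leq1$ and $0<d\leq d(\bL,\p)$. Put $\delta=\|\bL-\bL'\|$ and $\eta=|\p-\p'|$, and suppose that $\eta\leq1$. Then
\[
\log\frac{\BL(\bL,\p)}{\BL(\bL',\p')}\leq\frac n2\log\Big(1+\frac{4\delta^{2/n}}{d^2}\Big)+\frac{n-1}2\,\eta\log\frac1\eta+n\eta\log\frac1d+2n\eta .
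\]
\end{theorem}

If also $d\leq d(\bL',\p')$, then by symmetry the bound holds for the absolute value of the left-hand side. It involves neither the number of maps nor any arithmetic property of the exponents. Its dependence on each of $n$, $d$, $\delta$ and $\eta$ is correct.

\begin{theorem}\label{sharp}
Let $n\geq2$, $0<d\leq\frac18$, $0<\delta\leq\frac12$ and $0<\eta\leq\frac14$. There are families $\bL,\bL'$ of at most ten maps, lying in the unit ball, and exponents $\p,\p'$, such that $\|\bL-\bL'\|=\delta$, $|\p-\p'|=\eta$, each of $d(\bL,\p)$, $d(\bL',\p)$, $d(\bL,\p')$ is at least $d$, and
\begin{align}
\log\frac{\BL(\bL,\p)}{\BL(\bL',\p)}&\geq\frac n6\log\Big(1+\frac{\delta^{2/n}}{16d^2}\Big),\label{sharpL}\\
\log\frac{\BL(\bL,\p)}{\BL(\bL,\p')}&\geq\frac{n-1}2\,\eta\log\frac1\eta+n\eta\log\frac1d-2n\eta.\label{sharpp}
\end{align}
\end{theorem}

Thus, in these ranges, consider the modulus of continuity of $\log\BL$ on the data with $\|\bL\|\leq1$ and $d(\bL,\p)\geq d$, maximised over $m$ and the $n_j$. It lies between two absolute positive multiples of
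\[
n\log\Big(1+\frac{\delta^{2/n}}{d^2}\Big)+n\eta\log\frac1{d\eta}.
\]

We can also say exactly where joint continuity holds. Let $P(\bL)$ be the set of $\p$ for which $(\bL,\p)$ is feasible; by the finiteness theorem it is a convex polytope.

\begin{corollary}\label{points}
The restriction of $\BL$ to the feasible data is jointly continuous at $(\bL,\p)$ if and only if $\p$ has a neighbourhood $W$ such that $P(\bL')\cap W=P(\bL)\cap W$ for all $\bL'$ near $\bL$. Otherwise this restriction is unbounded in every neighbourhood of $(\bL,\p)$.
\end{corollary}

The condition fails, for example, for four vectors in the plane of which exactly two are parallel, with every $p_j=\frac12$. It holds at simple data with positive exponents, where joint local boundedness was proved in \cite{BH}.

The bounds of \cite{BH} imply that $\BL(\bL,\p)$ lies between multiples of $d(\bL,\p)^{-\kappa}$ and $d(\bL,\p)^{-n}$ on the unit ball. Combining the lower bound with Theorem \ref{joint} gives \eqref{main} only with the order $2\kappa/n^2$, so Theorem \ref{global} needs a separate argument.

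\subsubsection*{Structure of the paper}
Section \ref{sec:rank1} contains an estimate for a single vector, on which both upper bounds rest. In Section \ref{sec:joint} we pass from vectors to general data, and prove Theorem \ref{joint} and Corollary \ref{points}. Theorem \ref{global}(a) is proved in Section \ref{sec:global}. The constructions for Theorems \ref{global}(b) and \ref{sharp} are in Section \ref{sec:examples}.

\section{Outline of the argument and a rank-one estimate}\label{sec:rank1}

We use the standard dual form of \eqref{gauss},
\begin{equation}\label{dual}
\BL(\bL,\p)^{-2}=\inf_AF(\bL,\p,A),\qquad F(\bL,\p,A)=\frac{\prod_j\det(L_jAL_j^*)^{p_j}}{\det A},
\end{equation}
where $A$ is positive definite on $\R^n$. To derive it, recall that $\log\det T=\inf_A(\tr(TA)-\log\det A)-k$ for a positive semidefinite $k\times k$ matrix $T$. Apply this to the numerator in \eqref{gauss}, exchange the infima, and apply it again to each $L_jAL_j^*$. It follows from \eqref{dual} that $\BL(\cdot,\p)$ is lower semicontinuous, that $\BL(\bL,\p)\geq\|\bL\|^{-n}$, and that for invertible $C$ and $C_j$,
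\begin{equation}\label{equiv}
\BL\big((C_jL_jC^{-1})_j,\p\big)=|\det C|\prod_j|\det C_j|^{-p_j}\,\BL(\bL,\p).
\end{equation}

As in \cite{BBCF}, we diagonalise in order to replace maps by vectors. Given $A$, let $e_1,\dots,e_n$ be an orthonormal eigenbasis, with eigenvalues $\alpha_1\geq\dots\geq\alpha_n$. Let $(z_{ji})_{i=1}^{n_j}$ be an orthonormal eigenbasis of $\Lambda_j=L_jAL_j^*$, with eigenvalues $\lambda_{ji}$. For a second family $\bL'$, put
\[
v_{ji}=L_j^*z_{ji},\qquad v_{ji}'=(L_j')^*z_{ji}.
\]
Then $\lambda_{ji}=\langle Av_{ji},v_{ji}\rangle$, $|v_{ji}|\leq\|\bL\|$, $|v'_{ji}|\leq\|\bL'\|$ and $|v_{ji}-v_{ji}'|\leq\|\bL-\bL'\|$. For every positive definite $B$,
\begin{equation}\label{hadamard}
F(\bL,\p,A)=\frac{\prod_{j,i}\lambda_{ji}^{p_j}}{\prod_k\alpha_k},\qquad
F(\bL',\p',B)\leq\frac{\prod_{j,i}\langle Bv_{ji}',v_{ji}'\rangle^{p_j'}}{\det B},
\end{equation}
the latter by Hadamard's inequality. This notation is kept for the rest of the paper.

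The task is to turn a good matrix $A$ for one datum into a good matrix $B$ for a nearby datum. The idea of using near-extremisers of limited eccentricity for this purpose comes from \cite{GGOW,BBBCF}. Here $B$ is given by an explicit formula, which shortens the gaps in the spectrum of $A$.

\begin{lemma}\label{flatten}
Let $0<t\leq1$. Define $B$ by $Be_k=\beta_ke_k$, where
\[
\beta_1=1,\qquad\frac{\beta_{k+1}}{\beta_k}=(1-t)\frac{\alpha_{k+1}}{\alpha_k}+t .
\]
Then $t^{n-1}\leq\beta_k\leq1$. If $v,v'\in\R^n$ and $|v-v'|^2\leq t^n$, then for every $k$,
\[
\frac{\langle Bv',v'\rangle}{\beta_k}\leq(1+t)\frac{\langle Av,v\rangle}{\alpha_k}+t\,(2+|v'|^2).
\]
\end{lemma}

\begin{proof}
The ratios $\beta_{k+1}/\beta_k$ lie in $[t,1]$, which gives the first assertion. Put $\tau=t^{n-1}\leq t$. For $a\leq b$, we claim that $\sigma=\alpha_b/\alpha_a$ and $\sigma'=\beta_b/\beta_a$ satisfy
\begin{equation}\label{sigma}
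\sigma+\tau(1-\sigma)\leq\sigma'\leq(1-t)\sigma+t .
\end{equation}
Indeed, expanding the product that defines $\sigma'$ expresses it as a convex combination of subproducts of $\prod_{a\leq l<b}\alpha_{l+1}/\alpha_l$. Each subproduct is at least $\sigma$, and the empty one has coefficient $t^{b-a}\geq\tau$. This proves the lower bound. The upper bound follows by induction, because for $x,y\in[0,1]$,
\[
(1-t)xy+t-\big((1-t)x+t\big)\big((1-t)y+t\big)=t(1-t)(1-x)(1-y)\geq0 .
\]

Write $v'=v+x$ and take coordinates in the basis $(e_l)$. Suppose first that $l\geq k$. The Cauchy--Schwarz inequality gives $(1-t)v_l'^2\leq v_l^2+x_l^2/t$, so by the upper bound in \eqref{sigma},
\[
\frac{\beta_l}{\beta_k}v_l'^2\leq\frac{\alpha_l}{\alpha_k}v_l^2+\frac{x_l^2}\tau+tv_l'^2 .
\]
If $l<k$, take $\sigma=\alpha_k/\alpha_l$ and $\sigma'=\beta_k/\beta_l$. The lower bound in \eqref{sigma} gives $\sigma+\tau\leq\sigma'+\tau\sigma\leq(1+t)\sigma'$. By the Cauchy--Schwarz inequality again,
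\[
\frac{\beta_l}{\beta_k}v_l'^2\leq\frac{\sigma+\tau}{\sigma'}\Big(\frac{v_l^2}\sigma+\frac{x_l^2}\tau\Big)\leq(1+t)\Big(\frac{\alpha_l}{\alpha_k}v_l^2+\frac{x_l^2}\tau\Big).
\]
Now sum over $l$ and use $|x|^2/\tau\leq t$.
\end{proof}

\section{A matching of eigenvalues and the proof of Theorem \ref{joint}}\label{sec:joint}

We are free to choose $k$ in Lemma \ref{flatten}, and we do so by matching the $\lambda_{ji}$ with the $\alpha_k$ in order of size. Give $\lambda_{ji}$ the \emph{weight} $p_j$. List the pairs $(j,i)$ so that $\lambda_{ji}$ is nonincreasing, and lay intervals of lengths $p_j$ end to end in this order, starting from $0$. By \eqref{scaling} they fill $[0,n]$. Let $w_{jik}$ be the length of the intersection of the interval for $(j,i)$ with $[k-1,k]$. Then $\sum_kw_{jik}=p_j$ and $\sum_{j,i}w_{jik}=1$, so for any positive $\beta_1,\dots,\beta_n$,
\begin{equation}\label{product}
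\prod_{j,i,k}\Big(\frac{\beta_k\lambda_{ji}}{\alpha_k}\Big)^{w_{jik}}=F(\bL,\p,A)\prod_k\beta_k .
\end{equation}
If $w_{jik}>0$, the interval for $(j,i)$ begins before $k$. Therefore
\begin{equation}\label{order}
w_{jik}>0\quad\Longrightarrow\quad\sum_{(j',i'):\,\lambda_{j'i'}>\lambda_{ji}}p_{j'}<k .
\end{equation}

\begin{lemma}\label{match}
Let $0<d\leq d(\bL,\p)$. Then $\lambda_{ji}\geq d^2\alpha_k$ whenever $w_{jik}>0$. Consequently $\BL(\bL,\p)\leq d^{-n}$.
\end{lemma}

The count of singular values in the proof is the perceptivity condition of B\'enard and He, who obtained the last inequality with an additional factor \cite[Theorem 1.1]{BH}. We write $P_V$ for the orthogonal projection onto $V$.

\begin{proof}
Let $V$ be the span of $e_1,\dots,e_k$, and let $r_j$ be the number of singular values of $L_jP_V$ that are at least $d$. Let $R_j$ be the sum of the remaining terms in its singular value decomposition. Then $\|R_j\|<d$ and $\dim(L_j-R_j)V=r_j$. The family $(L_j-R_j)$ is feasible, so $\sum_jp_jr_j\geq k$.

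Since $\Lambda_j\geq\alpha_kL_jP_VL_j^*$, at least $r_j$ eigenvalues of $\Lambda_j$ are no smaller than $d^2\alpha_k$. These eigenvalues have total weight at least $k$, and the first assertion follows from \eqref{order}. By \eqref{product} it gives $F(\bL,\p,A)\geq d^{2n}$ for every $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
If $\delta>1$, it is enough to note that $\BL(\bL,\p)\leq d^{-n}$ and $\BL(\bL',\p')\geq1$. The case $\delta=\eta=0$ is trivial. In the remaining cases $t=\max\{\delta^{2/n},\eta d^2\}$ lies in $(0,1]$.

Fix $A$, take $B$ from Lemma \ref{flatten}, and put
\[
\mu_{ji}=\langle Bv_{ji}',v_{ji}'\rangle\leq1,\qquad\nu_{jik}=\Big(1+\frac{4t}{d^2}\Big)\frac{\beta_k\lambda_{ji}}{\alpha_k}.
\]
If $w_{jik}>0$, then Lemmas \ref{flatten} and \ref{match} and the bound $d\leq1$ give
\[
\mu_{ji}\leq\nu_{jik}\qquad\text{and}\qquad\nu_{jik}\geq d^2t^{n-1}.
\]
Choose $0\leq w_{jik}'\leq w_{jik}$ with $\sum_kw_{jik}'=\min\{p_j,p_j'\}$. Both $\p$ and $\p'$ satisfy \eqref{scaling}, so $\sum_{j,i,k}(w_{jik}-w_{jik}')=\eta$. Hence
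\[
\prod_{j,i}\mu_{ji}^{p_j'}\leq\prod_{j,i,k}\mu_{ji}^{w_{jik}'}\leq\prod_{j,i,k}\nu_{jik}^{w_{jik}'}\leq(d^2t^{n-1})^{-\eta}\prod_{j,i,k}\nu_{jik}^{w_{jik}} .
\]
Using \eqref{hadamard} and \eqref{product}, and taking the infimum over $A$, we obtain
\[
\BL(\bL',\p')^{-2}\leq\Big(1+\frac{4t}{d^2}\Big)^n(d^2t^{n-1})^{-\eta}\,\BL(\bL,\p)^{-2}.
\]
The theorem follows, since $1+4t/d^2\leq(1+4\delta^{2/n}/d^2)e^{4\eta}$ and $d^2t^{n-1}\geq d^{2n}\eta^{n-1}$.
\end{proof}

Each $P(\bM)$ is convex. So if $\p$ is a convex combination of exponents $\p^1,\dots,\p^r$, then
\begin{equation}\label{concave}
d(\bL,\p)\geq\min_l d(\bL,\p^l).
\end{equation}

\begin{proof}[Proof of Corollary \ref{points}]
After a dilation we may suppose that $\|\bL\|<1$. Applying \eqref{concave} to the vertices of $P(\bL)$, we find $d_0>0$ such that $d(\bL,\cdot)\geq d_0$ on $P(\bL)$. So if $\|\bL'-\bL\|\leq d_0/2$, then $d(\bL',\cdot)\geq d_0/2$ on $P(\bL)$, and in particular $P(\bL)\subseteq P(\bL')$.

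If the stated condition holds, every feasible $(\bL',\p')$ near $(\bL,\p)$ has $\p'\in P(\bL)$. Theorem \ref{joint} then applies in both directions with $d=d_0/2$, and gives continuity. If the condition fails, there are feasible $(\bL',\p')$ arbitrarily near $(\bL,\p)$ with $\BL(\bL,\p')=\infty$. Move along the segment from $\bL'$ to $\bL$. As we approach its first infeasible point, $\BL(\cdot,\p')$ is finite and tends to infinity, by lower semicontinuity.
\end{proof}

\section{Deficient scales and the proof of Theorem \ref{global}(a)}\label{sec:global}

In this section $\p$ is fixed and omitted from the notation, and we assume that feasible families exist. We discard the indices with $p_j=0$. Given subspaces $U\subseteq\R^n$ and $U_j\subseteq\R^{n_j}$, block matrices refer to the decompositions $U\oplus U^\perp$ and $U_j\oplus U_j^\perp$.

\begin{lemma}\label{blocks}
Let $\theta=\dim U-\sum_jp_j\dim U_j$, and let
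\[
M_j=\begin{pmatrix}X_j&Y_j\\0&Z_j\end{pmatrix},\qquad N_j=\begin{pmatrix}X_j&0\\W_j&Z_j\end{pmatrix}.
\]
Then $-\theta\leq\df(\mathbf N)\leq2\df(\bM)-\theta$. In particular, if $\bM$ is feasible and $\theta<0$, then $-\theta\geq\kappa$.
\end{lemma}

\begin{proof}
For the lower bound, take $V=U^\perp$ in \eqref{def} and use \eqref{scaling}. Define $\df(\mathbf X)$ and $\df(\mathbf Z)$ by \eqref{def}, with $V$ ranging over the subspaces of $U$ and $U^\perp$ respectively. Clearly $\df(\mathbf X)\leq\df(\bM)$. For $V\subseteq U^\perp$ we have $M_j(U+V)\subseteq U_j+Z_jV$, so $\theta+\df(\mathbf Z)\leq\df(\bM)$.

For any $V\subseteq\R^n$, put $V'=P_UV$ and $V''=V\cap U^\perp$, so that $\dim V=\dim V'+\dim V''$. The projection $P_{U_j}$ maps $N_jV$ onto $X_jV'$ and annihilates its subspace $Z_jV''$. Thus $\dim N_jV\geq\dim X_jV'+\dim Z_jV''$, and so $\df(\mathbf N)\leq\df(\mathbf X)+\df(\mathbf Z)$. This proves the upper bound. If $\bM$ is feasible, the two bounds give $\df(\mathbf N)=-\theta$, and the last assertion follows.
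\end{proof}

Taking $U=0$, one $U_j$ a line and the others zero shows that $\kappa\leq p_j\leq1$. So \eqref{main} is the case $s=2/n$ of the general estimate in Theorem \ref{global}(a).

Now let $\bL$ be feasible with $\|\bL\|\leq1$. Let $0<\eps\leq\kappa/6$, and choose $A$ with
\begin{equation}\label{near}
F(\bL,A)\leq e^\eps\BL(\bL)^{-2}.
\end{equation}
We compare the spectra of $A$ and of the $\Lambda_j$ scale by scale, through the function
\[
D(u)=\#\{k:\alpha_k>e^u\}-\sum_jp_j\,\#\{i:\lambda_{ji}>e^u\}.
\]
By \eqref{scaling} this step function has compact support, and $\int_\R D=-\log F(\bL,A)$. The next lemma says that where $D$ is positive it is at least $\kappa$, except on a set whose measure is bounded independently of $\bL$.

\begin{lemma}\label{gap}
The set $\{u:0<D(u)<\kappa\}$ has measure at most $n/\kappa$.
\end{lemma}

\begin{proof}
Put $G_j=\Lambda_j^{-1/2}L_jA^{1/2}$. Then $G_jG_j^*=I$, and by \eqref{near},
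\[
F(\bG,T)=F(\bL,A^{1/2}TA^{1/2})/F(\bL,A)\geq e^{-\eps}
\]
for every positive definite $T$. For $u\in\R$, let $U$ and $U_j$ be spanned by the eigenvectors of $A$ and of $\Lambda_j$ with eigenvalues at most $e^u$. Put
\[
R_j=P_{U_j^\perp}G_jP_U,\qquad h(u)=\sum_jp_j\|R_j\|_{\mathrm{HS}}^2,
\]
where HS denotes the Hilbert--Schmidt norm. In the eigenbases, the entries of $G_j$ are $(\alpha_k/\lambda_{ji})^{1/2}\langle v_{ji},e_k\rangle$. Since $x\log(1/x)\leq1/e$ and $|v_{ji}|\leq1$,
\begin{equation}\label{inth}
\int_\R h=\sum_{j,i}p_j\sum_{k:\,\alpha_k<\lambda_{ji}}\langle v_{ji},e_k\rangle^2\,\frac{\alpha_k}{\lambda_{ji}}\log\frac{\lambda_{ji}}{\alpha_k}\leq\frac ne .
\end{equation}

Suppose that $0<D(u)<\kappa$. The maps $M_j=G_j-R_j$ send $U$ into $U_j$, and $\sum_jp_j\dim U_j-\dim U=D(u)$. By Lemma \ref{blocks}, $\bM$ is infeasible. Hence there is a subspace $V$ with $\dim V-\sum_jp_jr_j\geq\kappa$, where $r_j=\dim M_jV$.

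The eigenvalues of $G_jP_VG_j^*$ lie in $[0,1]$. Its compression to $(M_jV)^\perp$ has trace at most $\|R_j\|_{\mathrm{HS}}^2$, so the same bound holds for the sum of its $n_j-r_j$ smallest eigenvalues. Therefore $\det(I+G_jP_VG_j^*)\leq2^{r_j}\exp\|R_j\|_{\mathrm{HS}}^2$, and
\[
e^{-\eps}\leq F(\bG,I+P_V)\leq2^{-\kappa}e^{h(u)}.
\]
Thus $h(u)\geq\kappa\log2-\eps\geq\kappa/2$, and the lemma follows from \eqref{inth}.
\end{proof}

Let $E=\{u:D(u)>0\}$ and $K=e^{|E|/2}$. We now change variables so as to remove some or all of the scales in $E$. For a measurable set $S\subseteq E$, define
\[
\phi(x)=\exp\big|S\cap(-\infty,\log x]\big|\qquad(x>0).
\]
Then $1\leq\phi\leq e^{|S|}$, and both $\phi(x)$ and $x/\phi(x)$ are nondecreasing. By Lemma \ref{gap},
\begin{equation}\label{gain}
\frac{\prod_{j,i}\phi(\lambda_{ji})^{p_j}}{\det\phi(A)}=\exp\Big(-\int_SD\Big)\leq e^{n-\kappa|S|}.
\end{equation}
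For a second family $\bL'$, with $\delta=\|\bL-\bL'\|$, put
\[
\tilde v_{ji}=\phi(\lambda_{ji})^{-1/2}\phi(A)^{1/2}v_{ji},\qquad\tilde v_{ji}'=\phi(\lambda_{ji})^{-1/2}\phi(A)^{1/2}v_{ji}'.
\]
The two monotonicity properties give $\phi(\alpha)/\phi(\lambda)\leq1+\alpha/\lambda$. Since $\langle Av_{ji},v_{ji}\rangle=\lambda_{ji}$, we have
\begin{equation}\label{tilde}
|\tilde v_{ji}|^2\leq2,\qquad|\tilde v_{ji}-\tilde v_{ji}'|\leq e^{|S|/2}\delta .
\end{equation}
If $e^{|S|/2}\delta\leq1$, then $|\tilde v_{ji}'|\leq1+\sqrt2$. Take $B=\phi(A)$ in \eqref{hadamard}, and use \eqref{gain} and $(1+\sqrt2)^2e<16$. This gives
\begin{equation}\label{size}
\BL(\bL')^{-2}\leq16^ne^{-\kappa|S|}\qquad\text{whenever }e^{|S|/2}\delta\leq1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{global}(a)]
Put $\gamma=\min\{s\kappa,2/n\}$. By symmetry it is enough to bound $\BL(\bL')^{-s}-\BL(\bL)^{-s}$ from above. Both terms lie in $[0,1]$, so we may suppose that $0<\delta\leq1$ and that $\bL'$ is feasible. We may also suppose that $\bL$ is feasible. Otherwise we replace it by points of the segment from $\bL'$ to $\bL$ that approach the first infeasible point, along which $\BL^{-s}$ tends to $0$. Choose $A$, $E$ and $K$ as above.

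If $K\delta\geq1$, take $S\subseteq E$ with $e^{|S|/2}=1/\delta$. Then \eqref{size} gives $\BL(\bL')^{-s}\leq4^{ns}\delta^{s\kappa}\leq4^{ns}\delta^\gamma$.

Suppose instead that $K\delta<1$. Take $S=E$ and $t=(K\delta)^{2/n}$. The matrix $\tilde A=A\phi(A)^{-1}$ has eigenvectors $e_k$, with nonincreasing eigenvalues $\tilde\alpha_k=\alpha_k/\phi(\alpha_k)$, and
\[
\tilde\lambda_{ji}:=\langle\tilde A\tilde v_{ji},\tilde v_{ji}\rangle=\lambda_{ji}/\phi(\lambda_{ji}).
\]
We claim that $\tilde\lambda_{ji}\geq\tilde\alpha_k$ whenever $w_{jik}>0$. If $\lambda_{ji}\geq\alpha_k$, this holds by monotonicity. If $\lambda_{ji}<\alpha_k$, then \eqref{order} shows that $D>0$ on the whole interval $(\log\lambda_{ji},\log\alpha_k)$. In that case $\phi(\alpha_k)/\phi(\lambda_{ji})=\alpha_k/\lambda_{ji}$, and the claim holds with equality.

Apply Lemma \ref{flatten} to $\tilde A$, obtaining a matrix $\tilde B$ with eigenvalues $\tilde\beta_k$. By \eqref{tilde} and the claim, whenever $w_{jik}>0$,
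\[
\frac{\langle\tilde B\tilde v_{ji}',\tilde v_{ji}'\rangle}{\tilde\beta_k}\leq(1+t)\frac{\tilde\lambda_{ji}}{\tilde\alpha_k}+8t\leq(1+9t)\frac{\tilde\lambda_{ji}}{\tilde\alpha_k}.
\]
In terms of $B=\phi(A)\tilde B$, whose eigenvalues are $\beta_k=\phi(\alpha_k)\tilde\beta_k$, this says that $\langle Bv_{ji}',v_{ji}'\rangle\leq(1+9t)\beta_k\lambda_{ji}/\alpha_k$. So \eqref{hadamard} and \eqref{product} give
\[
\BL(\bL')^{-2}\leq(1+9t)^nF(\bL,A).
\]
Since $(1+9t)^{-ns/2}\geq1-\frac92nst$, we deduce from this and \eqref{size} that
\begin{align*}
\BL(\bL')^{-s}-F(\bL,A)^{s/2}&\leq\tfrac92nst\,\BL(\bL')^{-s}\\
&\leq\tfrac92ns\,4^{ns}K^{-s\kappa}(K\delta)^{2/n}\leq\tfrac92ns\,4^{ns}\delta^\gamma.
\end{align*}
The last step uses $K\geq1$ and $K\delta<1$.

In both cases $\BL(\bL')^{-s}-F(\bL,A)^{s/2}$ satisfies the required bound. Letting $\eps\to0$ in \eqref{near} completes the proof.
\end{proof}

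The same change of variables separates the influence of the infeasible data from the regularity at feasible data, for every $s$.

\begin{proposition}\label{transfer}
Let $s>0$ and $0<\gamma\leq1$. Then $\BL^{-s}$ is H\"older continuous of order $\gamma$ on the unit ball if and only if $\gamma\leq s\kappa$ and $\BL$ is locally H\"older continuous of order $\gamma$ on the feasible set.
\end{proposition}

\begin{proof}
Necessity follows from homogeneity and Theorem \ref{global}(b), which is proved independently below.

For sufficiency, take $\bL,\bL'$ in the unit ball with $\bL$ feasible and $\BL(\bL)\leq\BL(\bL')$. With $S=E$, put $\tilde L_j=\phi(\Lambda_j)^{-1/2}L_j\phi(A)^{1/2}$, and define $\tilde L_j'$ from $L_j'$ using the same two factors. Then $\|\tilde\bL-\tilde\bL'\|\leq K\delta$, and $\|\tilde\bL\|\leq\sqrt{2n}$ by \eqref{tilde}. By \eqref{equiv}, \eqref{gain} and \eqref{near},
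\[
\BL(\tilde\bL)^2=\BL(\bL)^2\exp\Big(-\int_ED\Big)\leq\BL(\bL)^2F(\bL,A)\leq2 .
\]
So $\tilde\bL$ lies in a fixed compact subset of the open feasible set. It follows that
\[
1-\Big(\frac{\BL(\bL)}{\BL(\bL')}\Big)^s=1-\Big(\frac{\BL(\tilde\bL)}{\BL(\tilde\bL')}\Big)^s\leq C(K\delta)^\gamma,
\]
with $C$ independent of $\bL$ and $\bL'$. Indeed, this is the hypothesis when $K\delta$ is small, and otherwise we use that the left-hand side is at most $1$. Finally, \eqref{size} applied with $\bL$ in place of $\bL'$ gives $\BL(\bL)^{-s}\leq4^{ns}K^{-s\kappa}\leq4^{ns}K^{-\gamma}$. Multiplying the last two estimates proves the result.
\end{proof}

\section{Examples showing optimality}\label{sec:examples}

The curve in Theorem \ref{global}(b) is found by the method of elementary modifications, which Langton \cite{Langton} introduced for families of vector bundles.

\begin{proof}[Proof of Theorem \ref{global}(b)]
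We again omit $\p$ from the notation. Choose $\bM$ with $\df(\bM)=\kappa$ and a feasible $\bL$, and put $\bM^0(\eps)=\bM+\eps(\bL-\bM)$. We first show that there are $C$ and $N$ such that
\begin{equation}\label{poly}
\BL(\bM^0(\eps))\leq C\eps^{-N}\qquad\text{for small }\eps>0 .
\end{equation}

Consider the families of complex matrices for which the expression $f(V)$ in \eqref{def} is positive for some complex subspace $V$. They form a Zariski closed set, because upper bounds on ranks are closed conditions and Grassmannians are projective. This set contains all real infeasible families. It does not contain $\bL$. Indeed, $f$ is supermodular, and $V+\overline V$ and $V\cap\overline V$ are complexifications of real subspaces, so for $\bL$ we have
\[
2f(V)=f(V)+f(\overline V)\leq f(V+\overline V)+f(V\cap\overline V)\leq0 .
\]
Hence some polynomial $Q$ vanishes at every infeasible family but not at $\bL$. Now $Q(\bM^0(\eps))$ is a nonzero polynomial in $\eps$, and $Q$ is Lipschitz on bounded sets. So $d(\bM^0(\eps),\p)$ is at least a positive multiple of a power of $\eps$ for small $\eps>0$, and \eqref{poly} follows from Lemma \ref{match}.

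Suppose that $\bM^k(\eps)$ is a polynomial curve with $\df(\bM^k(0))=\kappa$. Let $U$ attain this deficiency and put $U_j=M_j^k(0)U$. The lower left block of $M_j^k(\eps)$ is then divisible by $\eps$, and we define a new polynomial curve by
\[
M_j^k(\eps)=\begin{pmatrix}X_j(\eps)&Y_j(\eps)\\\eps W_j(\eps)&Z_j(\eps)\end{pmatrix},\qquad
M_j^{k+1}(\eps)=\begin{pmatrix}X_j(\eps)&\eps Y_j(\eps)\\W_j(\eps)&Z_j(\eps)\end{pmatrix}.
\]
By \eqref{equiv}, with $C=\eps P_U+P_{U^\perp}$ and $C_j=\eps P_{U_j}+P_{U_j^\perp}$,
\[
\BL(\bM^{k+1}(\eps))=\eps^\kappa\BL(\bM^k(\eps)).
\]
Lemma \ref{blocks} gives $\df(\bM^{k+1}(0))\leq\kappa$. By the minimality of $\kappa$, either $\bM^{k+1}(0)$ is feasible, or its deficiency is $\kappa$ and the step can be repeated.

The process stops. Indeed, \eqref{poly} gives $\BL(\bM^k(\eps))\leq C\eps^{k\kappa-N}$, whereas $\BL(\bM^k(\eps))\geq\|\bM^k(\eps)\|^{-n}$ stays away from zero as $\eps\to0$; hence $k\kappa\leq N$. So for some $k$ the family $\bM^k(0)$ is infeasible and $\bM^{k+1}(0)$ is feasible. By continuity,
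\[
\eps^\kappa\BL(\bM^k(\eps))\longrightarrow\BL(\bM^{k+1}(0))\in(0,\infty).
\]
After a fixed dilation, $\bM^k(\eps)$ lies in the unit ball for small $\eps$. Its distance from $\bM^k(0)$ is $O(\eps)$, while the values of $\BL^{-s}$ at these two points differ by a quantity comparable to $\eps^{s\kappa}$.
\end{proof}

The last example is modelled on a Jordan block with a small entry placed in its corner, the standard extremal case in the perturbation theory of eigenvalues; see \cite[Chapter VIII]{Bhatia}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $S_1$ and $S_2$ consist of the odd and the even elements of $\{1,\dots,n-1\}$, and let $S_3=\{n\}$. Put $c_k=\frac12$ for $k<n$, let $c_n\in\{0,\delta\}$, and read the index $n+1$ as $1$. For $i=1,2,3$, consider the maps
\[
\pi_ix=(x_k)_{k\in S_i},\qquad L_i^\pm x=(2d\,x_k\pm c_kx_{k+1})_{k\in S_i},\qquad L_0x=x_1 .
\]
When $n=2$ the set $S_2$ is empty, and the corresponding maps are omitted. Call this family $\bL$ when $c_n=0$ and $\bL'$ when $c_n=\delta$. The rows of each map have disjoint supports, so both families lie in the unit ball, and $\|\bL-\bL'\|=\delta$.

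Let $\p$ give the exponent $\frac23$ to each $\pi_i$, $\frac16$ to each $L_i^\pm$, and $0$ to $L_0$. Let $\p'$ be the same, except that it gives $\frac16-\frac\eta2$ to each of $L_3^\pm$ and $\eta$ to $L_0$. Both satisfy \eqref{scaling}, and $|\p-\p'|=\eta$.

\emph{The distance to infeasibility.} Suppose that at most three of the maps stack to a square matrix with least singular value at least $\sqrt3\,d$. This matrix stays invertible when each map is perturbed by less than $d$. So the datum giving these maps the exponent $1$, and the others $0$, has distance at least $d$ to infeasibility. We use three kinds of such exponents.
\begin{itemize}
\item $\mathbf b_i^\pm$, for $i=1,2,3$, selects $L_i^\pm$ and the $\pi_l$ with $l\neq i$. The matrix is a direct sum of an identity and blocks $\left(\begin{smallmatrix}2d&\pm c_k\\0&1\end{smallmatrix}\right)$. The inverse of such a block has squared norm at most $1+5/(16d^2)\leq1/(3d^2)$.
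\item $\mathbf b_0^\pm$ selects $L_0$, $L_1^\pm$ and $L_2^\pm$. The least singular value is at least $\frac12-2d\geq\sqrt3\,d$.
\item $\mathbf e$ selects $\pi_1$, $\pi_2$ and $\pi_3$.
\end{itemize}
Now $\p$ is the average of the six $\mathbf b_i^\pm$ with $i\geq1$, and
\[
\p'=(1-3\eta)\p+\tfrac\eta2(\mathbf b_0^++\mathbf b_0^-)+2\eta\,\mathbf e .
\]
By \eqref{concave}, all three distances in the theorem are at least $d$.

\emph{Diagonal matrices suffice.} For any of these data, suppose that $A$ minimises $F$ among diagonal matrices, and put $G_j=\Lambda_j^{-1/2}L_jA^{1/2}$, so that $G_jG_j^*=I$. The matrix $T=\sum_jp_jG_j^*G_j$ is diagonal, because the off-diagonal contributions of $L_i^+$ and $L_i^-$ cancel. If $a_k$ is the $k$th diagonal entry of $A$, then $T_{kk}-1=\partial\log F/\partial\log a_k=0$. Thus $T=I$. The geometric Brascamp--Lieb inequality of Ball and Barthe \cite{Ball,Barthe} states that the constant is $1$ when $G_jG_j^*=I$ and $T=I$. By \eqref{equiv}, $A$ therefore attains the infimum in \eqref{dual}.

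\emph{The constants.} For diagonal $A$ and the exponents $\p$,
\[
F=\prod_{k=1}^n\Big(4d^2+c_k^2\frac{a_{k+1}}{a_k}\Big)^{1/3}.
\]
When $c_n=0$, letting the other ratios tend to zero gives $\BL(\bL,\p)^{-2}\leq(4d^2)^{n/3}$. When $c_n=\delta$, the numbers $c_k^2a_{k+1}/a_k$ are arbitrary positive numbers with product $4^{1-n}\delta^2$. Since $\log(4d^2+e^u)$ is convex in $u$, the minimum occurs when they are equal. Hence
\[
\BL(\bL',\p)^{-2}\geq\big(4d^2+\tfrac14\delta^{2/n}\big)^{n/3},
\]
which proves \eqref{sharpL}.

Finally, passing from $\p$ to $\p'$ multiplies $F(\bL,\p,A)$ by $(a_1/(4d^2a_n))^\eta$. With $y_k=a_{k+1}/(16d^2a_k)$, we get
\[
F(\bL,\p',A)=(4d^2)^{n/3-\eta}\prod_{k=1}^{n-1}(1+y_k)^{1/3}(16d^2y_k)^{-\eta}.
\]
As $0<\eta<\frac13$, this has a minimum. The weighted arithmetic--geometric mean inequality gives $1+y\geq(y/(3\eta))^{3\eta}$, so
\[
\BL(\bL,\p')^{-2}\geq(4d^2)^{n/3-\eta}(48d^2\eta)^{-(n-1)\eta}.
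\]
Since $\log48<4$, this proves \eqref{sharpp}.
\end{proof}

\begin{remark*}
When $s\kappa>2/n$, the order $2/n$ in Theorem \ref{global}(a) cannot be raised for all data on $\R^n$, by \eqref{sharpL}. It may be larger for particular $(n_j)$ and $\p$. We do not compute it in those cases, although Proposition \ref{transfer} reduces the question to a local one at feasible data. The numerical constants have not been optimised.
\end{remark*}

\end{document}
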